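\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\muv}{\mu_{\mathrm v}}
\newcommand{\vmin}{v_{\mathrm{min}}}
\newcommand{\vmax}{v_{\mathrm{max}}}
\newcommand{\vcc}{v^{\mathrm c}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{A short proof of absence of percolation for large velocities
in mobile device-to-device networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the device-to-device network of Cali, Hinsen, Jahnel and Wary.
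Devices commute along shortest paths in a Poisson--Voronoi or
Poisson--Delaunay street system, and two of them become connected after
spending a time $\rho>0$ close together on a street. The core of the
in-and-out of percolation in this model is the theorem that there is no
percolation for large velocities. Its original proof is a multiscale analysis
of a geostatistical Cox--Boolean model. We give a short and elementary proof.
A long trip between nearby points can occur only near a dyadic square that
contains no Poisson point or far too many, and one first-moment estimate shows
that such squares form finite clusters. The resulting bound on the critical
velocity is uniform in the time horizon, the device intensity and the
connection range.
\end{abstract}

\section{Introduction and Setting}\label{sec_intro}
In a \emph{device-to-device (D2D) network}, data is handed directly from one
user to the next. Mobility affects such a network in two opposite ways. A fast
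device meets many others, but each meeting may be too brief for a
transmission. Cali, Hinsen, Jahnel and Wary~\cite{CHJW22} captured this
competition in a \emph{stochastic-geometry} model of a city, which adds motion
to static models of devices on random streets~\cite{HJC19,LBCE19}. They found
an \emph{in-and-out of percolation}: for suitable parameters, an unbounded
cluster appears and then disappears again as the velocity grows.

Small and intermediate velocities are treated in~\cite{CHJW22} by coarse
graining on a single scale. Large velocities are the hard case, because a
shortest path between two nearby points can be arbitrarily long, and so the
dependencies have infinite range. This article gives a simpler proof of the
large-velocity theorem.

We first recall the model. Section~\ref{sec_streets} describes the streets,
Section~\ref{sec_devices} the devices and their motion, and
Section~\ref{sec_con} the connections. We write $B_t(x)$ for the closed disc
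with radius $t$ and center $x$, and $|A|$ for the total length of a subset $A$
of the street system.

\subsection{Street systems via Poisson tessellations}\label{sec_streets}
Let $\Phi$ be a stationary Poisson point process in $\R^2$ with intensity
$\theta>0$, and let $\Phi(A)$ be its number of points in $A$. The \emph{cells}
of the \emph{Poisson--Voronoi tessellation (PVT)} are the sets
$\{w\colon |w-p|=\dist(w,\Phi)\}$, where $p\in\Phi$ is called the
\emph{nucleus} of the cell. The cells of the \emph{Poisson--Delaunay
tessellation (PDT)} are the triangles with vertices in $\Phi$ whose open
circumdisc contains no point of $\Phi$. Almost surely, both are locally finite
face-to-face tessellations of the plane by compact convex polygons,
see~\cite[Section 10.2]{SW08}, and we only consider such realizations.

Fix one of the two tessellations. The sides of its cells are the
\emph{streets}, their endpoints are the \emph{crossings}, and the union $S$ of
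all streets is the \emph{street system}. Two distinct streets share at most
one point, which is then a crossing. The \emph{interior} of a street is the
street without its endpoints. Note that every street is determined by a pair
of points of $\Phi$, namely the nuclei of its two cells for the PVT, and its
two endpoints for the PDT.

\subsection{Mobile devices via Cox processes and waypoints}\label{sec_devices}
Given $S$, the initial positions $X^\la=\{X_i\}$ of the devices form a Poisson
point process on $S$ with intensity $\la\ge0$ per unit length. Device $X_i$
draws a target $Y_i\in S$ from a \emph{waypoint kernel}
$\kappa^S(X_i,\mathrm dy)$. The kernel has \emph{bounded support} if there is
a constant $L>0$ such that $\kappa^S(x,B_L(x))=1$ for almost all $S$ and all
$x\in S$. We then say that its support is bounded by $L$.

The devices also receive independent velocities $V_i$ with law $\muv$. The
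smallest and largest points in the support of $\muv$ satisfy
$0<\vmin\le\vmax<\infty$. From time zero on, $X_i$ moves back and forth with
velocity $V_i$ along a shortest path in $S$ from $X_i$ to $Y_i$. Let $d_i$ be
the length of this path. The motion has period $P_i=2d_i/V_i$ if $d_i>0$, and
the device rests if $d_i=0$.

\subsection{Connectivity via contact times}\label{sec_con}
Fix a connection range $r$, a connection time $\rho>0$ and a time horizon $T$.
Let $Z(X_i,X_j)$ be the set of \emph{contact times} of two devices, that is,
of all $t\ge0$ at which they are on a common street and at distance less than
$r$. The graph $g_{T,\muv,\rho,r}(X^\la)$ has vertex set $X^\la$, and two
distinct devices $X_i$ and $X_j$ are neighbors if $Z(X_i,X_j)\cap[0,T]$
contains a closed interval of length $\rho$. The graph \emph{percolates} if
one of its connected components is unbounded.

\section{Results}\label{sec_results}
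For $a>0$, let $\muv^a$ be the law of $aV_i$. The upper critical velocity is
\begin{align*}
\vcc(T,\la,\rho,r):=\sup\{a\vmin\colon
\P(g_{T,\muv^a,\rho,r}(X^\la)\text{ percolates})>0\},
\end{align*}
with $\sup\emptyset=0$. Its finiteness is the content
of~\cite[Theorem II.3]{CHJW22}, which we prove in the following uniform form.

\begin{theorem}\label{thm_main}
Let $S$ be a PVT or a PDT. There is a constant $C<\infty$, depending only on
$\theta$, with the following property. If the support of $\kappa$ is bounded
by $L$ and
\begin{align*}
\rho\,\vmin>C(1+L)^8,
\end{align*}
then, for all $\la\ge0$ and $T,r\in[0,\infty]$, the graph
$g_{T,\muv,\rho,r}(X^\la)$ almost surely does not percolate. In particular,
for every $\rho>0$,
\begin{align*}
\vcc(T,\la,\rho,r)\le C(1+L)^8/\rho<\infty.
\end{align*}
\end{theorem}

Let us comment on the case $\rho=0$. The model in~\cite{CHJW22} is introduced
with $\rho>0$, but the printed statement of the theorem, and the remark after
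it, also admit $\rho=0$. This value has to be excluded. Indeed, let $T,r>0$
and let $\kappa^S(x,\cdot)$ be uniform on $S\cap B_L(x)$.
By~\cite[Theorem II.6]{CHJW22}, the graph with $\rho=0$ then percolates with
positive probability for all large $\la$. For $\rho=0$, multiplying the
velocities by $a\ge1$ is the same as multiplying $T$ by $a$, which only adds
edges. Hence $\vcc(T,\la,0,r)=\infty$ for large $\la$. The original proof also
needs $\rho>0$, since it uses that streets longer than $\rho\vmin/2$ become
rare. This comment plays no role in our proofs.

\medskip
The idea behind Theorem~\ref{thm_main} is that a fast device with a short trip
passes the crossings on its way too often to make any connection. So only long
trips can carry data from one street to another. We then forget the devices
and show that even the family of \emph{all possible} long trips does not
percolate.

\begin{definition}\label{def_route}
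For $x,y\in S$, a \emph{route} from $x$ to $y$ is the union of a shortest path
in $S$ from $x$ to $y$ with all streets that contain $x$ or $y$. It is an
\emph{$L$-route} if $|x-y|\le L$. A family of routes is \emph{linked} if any
two members are joined by a finite sequence of members in which consecutive
routes intersect.
\end{definition}

A shortest path that meets the interior of a street either contains this
street or has an endpoint on it. Thus a route is a connected union of finitely
many streets, and it contains every street whose interior is met by its path.

\begin{proposition}\label{prop_routes}
Let $S$ be a PVT or a PDT. There is a constant $m<\infty$, depending only on
$\theta$, such that almost surely, for all $L>0$, every linked family of
$L$-routes that are all longer than
\begin{align*}
b:=m^8(1+L)^8
\end{align*}
has a bounded union.
\end{proposition}

To prove this, we attach each long route to a large dyadic square in which
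$\Phi$ has no point or too many points. Dyadic squares are nested or disjoint,
so after passing to maximal ones we only have to deal with disjoint squares.
The events for disjoint squares are independent, and chains of them can be
counted on all scales at once. We deduce the theorem from the proposition in
Section~\ref{sec_proof_thm} and prove the proposition in
Section~\ref{sec_proof_prop}.

\medskip
Let us compare this with earlier work. The proof in~\cite{CHJW22} dominates
the network by a Cox--Boolean model whose radii and thinning depend on $S$. It
then follows the renormalization scheme of Gou\'er\'e~\cite{Gou08} and its
extension to Cox processes~\cite{JTC22}. This requires a recursive inequality
between scales, an initial estimate and several error bounds, which rest on
stabilization, asymptotic essential connectedness and Palm calculus. The
general criterion for dependent Boolean models in~\cite{Gou09} is proved by
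the same kind of recursion. Our argument uses none of these tools.

We do keep two ideas from~\cite{CHJW22}: a connection forces a device to cover
a distance of at least $\rho\vmin$ on one street, and the length of a shortest
path can be bounded by counting nearby Poisson points. Empty or overcrowded
regions on geometric scales, and the passage to a disjoint subfamily to gain
independence, appear in the work of Dembin and Severo~\cite[Section 2]{DS23}
on graph distances in Voronoi tessellations. Selecting maximal dyadic squares
is the classical device of Calder\'on and Zygmund~\cite{CZ52}, and
first-moment bounds for chains of discs with unbounded radii go back at least
to Hall~\cite{Hal85}.

\section{Proofs}\label{sec_proofs}
\subsection{Proof of Theorem~\ref{thm_main}}\label{sec_proof_thm}
First note that, almost surely, for every crossing $c$,
\begin{align}\label{eq_generic}
\text{the numbers }|X_i-c|/V_i\text{ are positive and pairwise distinct.}
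\end{align}
Indeed, a circle meets $S$ in finitely many points. So, given $S$, these
numbers form a Poisson point process on $[0,\infty)$ whose intensity measure
has no atoms, and there are only countably many crossings.

In particular, $X_i$ lies in the interior of a unique street $s_i$, and each
device is at a crossing only at isolated times. We say that a device
\emph{changes from $s$ to $s'$} at time $t$ if it is in the interior of the
street $s$ just before $t$ and in the interior of the street $s'\ne s$ just
after $t$.

The next lemma would be immediate if the common street of two devices had to
remain the same during a connection, since the device in question covers its
whole path within time $\rho$. The proof only has to rule out that two devices
change streets in step.

\begin{lemma}\label{lem_short}
Assume~\eqref{eq_generic}. If $d_i<\rho V_i/4$ and $X_i$ has a neighbor, then
$X_i$ never leaves $s_i$.
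\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem_short}]
Let $X_j$ be a neighbor and put $Z=Z(X_i,X_j)$. An interior point of a street
lies on no other street. Hence, in any open interval contained in $Z$, the two
devices make the same changes at the same times.

Suppose that $X_i$ changes from some $s$ to some $s'$. Since shortest paths
are simple, a device that makes this change does so exactly once per period.
As $2P_i<\rho$, an open interval of length $\rho$ in $Z$ contains two
consecutive times at which $X_i$ makes this change. They are also consecutive
such times for $X_j$, and so $P_j=P_i$. Thus $Z$ is periodic and contains a
full period, which gives $Z=[0,\infty)$. The two devices therefore make their
very first change at the same time and at the same crossing $c$. This means
that $|X_i-c|/V_i=|X_j-c|/V_j$, contradicting~\eqref{eq_generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
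Take $m$ and $b$ from Proposition~\ref{prop_routes} and put $C=4m^8$, so that
$\rho\vmin>4b$. Let $R_i$ be the route built from the path of $X_i$. Almost
surely, it is an $L$-route. Call $X_i$ \emph{long} if $|R_i|>b$ and
\emph{short} otherwise. A short device satisfies $d_i\le b<\rho V_i/4$.

Let $X_i$ and $X_j$ be neighbors. Since $\rho>0$, they have a contact time at
which neither is at a crossing. Both are then in the interior of one street
$s$, and hence $s\subset R_i\cap R_j$. If $X_i$ is short, then $s=s_i$ by
Lemma~\ref{lem_short}. So, for neighbors $X_i$ and $X_j$,
\begin{itemize}
\item[(a)] the routes $R_i$ and $R_j$ intersect,
\item[(b)] if $X_i$ is short, then $s_i\subset R_j$, and
\item[(c)] if both are short, then $s_i=s_j$.
\end{itemize}

Now let $K$ be a connected component of the graph. If all its devices are
short, then they start on a single street by (c), and $K$ is bounded.
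Otherwise, every short device in $K$ is joined to a long one through short
devices, and by (b) and (c) it starts on the route of that long device.
Moreover, by (a)--(c), two long devices have intersecting routes if they are
neighbors or are joined through short devices. The routes of the long devices
in $K$ therefore form a linked family whose union contains $K$. By
Proposition~\ref{prop_routes}, $K$ is bounded.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_routes}}\label{sec_proof_prop}
In this section, $\ell$, $\ell'$ and $\ell_k$ always denote powers of two. A
\emph{dyadic square} of side $\ell$ is a set $Q=\ell z+[0,\ell)^2$ with
$z\in\Z^2$. We call $Q$ \emph{bad} if
\begin{align*}
\Phi(Q)=0\qquad\text{or}\qquad\Phi(Q)>\ell^3.
\end{align*}
Since $\E[\exp(\Phi(Q))]=\exp((e-1)\theta\ell^2)$, Markov's inequality shows
that the probability $p(\ell)$ of this event satisfies
\begin{align*}
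p(\ell)\le\exp(-\theta\ell^2)+\exp(2\theta\ell^2-\ell^3).
\end{align*}
This decays faster than every power of $\ell$, so we can fix a power of two
$m\ge2^{18}$, depending only on $\theta$, such that
\begin{align}\label{eq_eps}
\eps:=\sum_{\ell\ge m}\ell^{36}p(\ell)<1.
\end{align}
From now on, a \emph{square} is a dyadic square of side at least $m$. The
\emph{halo} $H(Q)$ of a square $Q$ of side $\ell$ is the closed disc of radius
$\ell^9$ around the center of $Q$. If $Q'\subsetneq Q$ is another square, then
$H(Q')\subset H(Q)$, because $(\ell/2)^9+\ell\le\ell^9$.

Our first step is deterministic.

\begin{lemma}\label{lem_cover}
Every $L$-route $R$ with $|R|>b$ is contained in the halo of a bad square.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem_cover}]
Let $R$ be a route from $x$ to $y$, where $|x-y|\le L$, and choose $\ell$ with
$\ell^8<|R|\le(2\ell)^8$. Then $2\ell>m(1+L)$, so that $\ell\ge m$ and
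$\ell\ge L$. It suffices to find a bad square of side $\ell$ that meets
$B_{7\ell}(x)$, since all points of $R$ are then within distance
$(2\ell)^8+8\ell\le\ell^9$ of its center.

Suppose that none of the at most $15^2$ squares of side $\ell$ meeting
$B_{7\ell}(x)$ is bad. Then
\begin{align}\label{eq_good}
N:=\Phi(B_{7\ell}(x))\le225\ell^3\qquad\text{and}\qquad
\dist(w,\Phi)<2\ell\ \text{ for all }w\in B_{7\ell}(x).
\end{align}
Consider a cell that contains a point $z$ of the line segment
$[x,y]\subset B_\ell(x)$. We claim that each of its sides has length at most
$4\ell$ and is determined by two points of $\Phi\cap B_{7\ell}(x)$.
\begin{itemize}
\item For the PVT, the nucleus $q$ of the cell satisfies $|q-z|<2\ell$. The
circle of radius $2\ell$ around $q$ thus lies in $B_{5\ell}(x)$, and
by~\eqref{eq_good} it misses the cell. Being convex, the cell is contained in
$B_{2\ell}(q)$. A point shared with another cell is equidistant from the two
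nuclei, so the other nucleus lies in $B_{4\ell}(q)\subset B_{7\ell}(x)$.
\item For the PDT, the closed circumdisc of the cell contains $z$. If its
radius were at least $2\ell$, we could shrink it towards $z$ to a disc of
radius $2\ell$. This disc would have its center in $B_{3\ell}(x)$ and no point
of $\Phi$ in its interior, contradicting~\eqref{eq_good}. So the cell has
diameter less than $4\ell$, and its vertices lie in $B_{5\ell}(x)$.
\end{itemize}
This proves the claim. Hence the union $F$ of the boundaries of all cells
meeting $[x,y]$ consists of at most $N^2/2$ streets, and $|F|\le2\ell N^2$.

The set $F$ contains all streets through $x$ or $y$. It also contains a path
from $x$ to $y$: follow $[x,y]$, and replace each passage through the interior
of a cell by an arc of the boundary of that cell. A shortest path from $x$ to
$y$ therefore has length at most $|F|$. Altogether,
\begin{align*}
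|R|\le2|F|\le4\cdot225^2\,\ell^7\le2^{18}\ell^7\le\ell^8,
\end{align*}
which contradicts the choice of $\ell$.
\end{proof}

Call two squares \emph{adjacent} if their halos intersect. Our second step is
the first-moment estimate.

\begin{lemma}\label{lem_finite}
Almost surely, all connected components of the adjacency graph on the bad
squares are finite.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem_finite}]
Centers of squares lie in $\Z^2$. So the number of squares of side $\ell'$
that are adjacent to a given square of side $\ell$ is at most
\begin{align*}
\big(2\ell^9+2(\ell')^9+1\big)^2\le(\ell\ell')^{18}.
\end{align*}
Fix a square $Q_0$ of side $\ell_0$. A \emph{chain from $Q_0$} is a sequence
$Q_1,\dots,Q_n$, with $n\ge1$, of pairwise disjoint bad squares such that
$Q_k$ is adjacent to $Q_{k-1}$ for $1\le k\le n$. Here $Q_0$ need not be bad,
and it may intersect or equal squares of the chain. Disjoint squares are bad
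independently of each other. By~\eqref{eq_eps}, the expected number of chains
from $Q_0$ is thus at most
\begin{align*}
\sum_{n\ge1}\ \sum_{\ell_1,\dots,\ell_n\ge m}\
\prod_{k=1}^n(\ell_{k-1}\ell_k)^{18}p(\ell_k)
\le\ell_0^{18}\sum_{n\ge1}\eps^n<\infty.
\end{align*}
Hence, almost surely, there are only finitely many chains from each of the
countably many squares. We work on this event.

Considering chains with $n=1$, we see that each square is contained in only
finitely many bad squares. So every bad square $Q$ is contained in a maximal
bad square $Q^*$. We have $H(Q)\subset H(Q^*)$, and distinct maximal bad
squares are disjoint.

Now let $Q_0$ be bad and let $Q$ lie in its component. Take a path of bad
squares from $Q_0$ to $Q$, replace every square by the maximal bad square
containing it, and erase loops. Since the halos have only grown, the result is
a chain from $Q_0$ that starts with $Q_0^*$ and ends with $Q^*$. This leaves
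finitely many possibilities for $Q^*$, and each of them contains only finitely
many squares $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_routes}]
Consider a linked family of $L$-routes longer than $b$. By
Lemma~\ref{lem_cover}, we can assign to each route a bad square whose halo
contains it. Intersecting routes are assigned equal or adjacent squares, so
all assigned squares lie in one component. On the almost-sure event of
Lemma~\ref{lem_finite}, the family is therefore covered by finitely many
halos.
\end{proof}

\end{document}
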